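\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,indentfirst,fullpage,palatino}
\usepackage[colorlinks,linkcolor=blue,citecolor=red,linktocpage]{hyperref}
\allowdisplaybreaks

\theoremstyle{definition}
\newtheorem{df}{Definition}[section]
\newtheorem{rem}[df]{Remark}
\theoremstyle{plain}
\newtheorem{thm}[df]{Theorem}
\newtheorem{lm}[df]{Lemma}

\newcommand{\Y}{\mathcal Y}
\newcommand{\X}{\mathcal X}
\newcommand{\tr}{\mathrm t}
\numberwithin{equation}{section}

\title{A direct estimate for mixed products and iterates of intertwining operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}\sloppy
\setcounter{section}{-1}
\maketitle

\begin{abstract}
We give a short proof of B.~Gui's theorem that, for a rational $C_2$-cofinite vertex operator algebra (VOA), mixed products and iterates of intertwining operators converge absolutely and locally uniformly on their natural domains and can be rewritten as ordinary products. Convergence is proved by estimating the sum of the absolute values of the terms directly. The estimate needs only the Jacobi identity, the translation property and the $C_1$-cofiniteness of modules. It uses no earlier convergence theorem, no theory of differential equations and no complex analysis. The rewriting as a product then follows from Huang's associativity of two intertwining operators by rearranging an absolutely convergent series.
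\end{abstract}

\tableofcontents

\section{Introduction}

\subsubsection*{Mixed products and iterates of intertwining operators}

An intertwining operator of a VOA takes values in the algebraic completion of a module, so composing several of them produces a multiple series. Gui's construction of unitary structures on modular tensor categories needs products whose factors are iterates of the form
$$\Y\big(\Y_n(w_n,z_n-z_1)\cdots\Y_2(w_2,z_2-z_1)w_1,z_1\big).$$
The main convergence theorem of the first part of that work, \cite[theorem 2.6]{Gui19}, gives an explicit domain on which such a product converges absolutely. It also says that the sum is an ordinary product of intertwining operators when the points are radially ordered. We reprove both assertions, on the same domains, as theorem \ref{main}.

\subsubsection*{Earlier proofs}

Starting with Tsuchiya and Kanie \cite{TK88}, convergence theorems of this kind have been deduced from differential equations with regular singular points. Huang \cite{Hua05} derived such equations from $C_1$-cofiniteness. See \cite{Hua22} for a survey, and \cite{Tan25} for a recent treatment of products that includes twisted modules.

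The proof in \cite[section A.3]{Gui19} quotes three results of Huang: products converge, they continue analytically as solutions of differential equations, and two intertwining operators satisfy associativity. It then changes variables and runs two inductions, in which fusion relations alternate with an extension lemma for multivalued functions on punctured polydiscs.

Two later works prove more general convergence theorems by larger methods. Gui \cite{Gui20} treats sewing in all genera, using sheaves of conformal blocks on families of curves. Moriwaki \cite{Mor22}, whose setting is closest to ours, treats compositions indexed by binary trees. He constructs $\mathcal D$-modules on configuration spaces and analyzes their singularities in coordinates adapted to each tree.

\subsubsection*{A glance at the proof}

We regard a composition of intertwining operators as a formal series, and measure it by the sum of the absolute values of its terms. Let $x$ be the variable of an innermost operator. Discard all terms of order greater than $M$ in $x$, and let $N_M$ be the largest size of what remains, over a suitable finite set of matrix coefficients. By induction on the number of operators, $N_M$ is finite.

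The operator $x\partial_x$ multiplies a term of order $s$ by $s$. On the other hand, it acts on matrix coefficients through $L_{-1}$, so the Jacobi identity and $C_1$-cofiniteness bound the truncated derivatives by $CN_M$, with $C$ independent of $M$. The terms of order greater than $2C$ therefore contribute at most $N_M/2$:
$$N_M\leq N_{2C}+\tfrac12N_M.$$
Hence $N_M$ stays bounded as $M\to\infty$, which is absolute convergence.

The ingredients have known sources. The reduction of weights by a Ward identity, and the balancing of poles against total weight, come from \cite[sections 1 and 2]{Hua05}. The displayed inequality is a form of the classical majorant argument for formal solutions at a simple pole. Our contribution is to apply it to the whole multiple series at once. This gives the full domain of convergence immediately, with no function to construct, continue and expand again.

The second assertion is proved by fusing two operators at a time, as in step 2 of the proof of \cite[theorem 2.5]{Gui19}. This is brief here because every series involved is already known to converge.

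\subsubsection*{Outline of this paper}

Chapter \ref{ch1} defines compositions and states their Ward identity, which is verified in chapter \ref{app}. Chapter \ref{ch2} contains the estimate and the proof of theorem \ref{main}.

Apart from the basic properties of intertwining operators, we quote two standard finiteness facts about modules (see lemma \ref{finite}) and Huang's associativity of two operators (theorem \ref{assoc}). The latter, which \cite{Gui19} also takes as known, is used only for the second assertion. No result proved in \cite{Gui19} is used.

\subsubsection*{Notations.}

As in \cite{Gui19}, $V$ is a VOA of CFT type which is self-dual, $C_2$-cofinite and rational (every $\mathbb N$-gradable weak module is completely reducible). A module is a direct sum of finite-dimensional $L_0$-eigenspaces, with real eigenvalues bounded below.

\medskip\noindent
$u_j$: the $j$-th mode of $u\in V$, acting on any module.\\
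$Y^+(u,t)=\sum_{l\geq0}u_{-l-1}t^l$ and $Y^-(u,t)=\sum_{l\geq0}u_lt^{-l-1}$.\\
$\Delta_w$: the weight of a homogeneous vector $w$; weights add in tensor products.\\
$P_s$: the projection onto the subspace of weight $s$.\\
$W'$: the contragredient module of $W$.\\
$A^\tr$: the transpose of the operator $A$.\\
$A^{(p)}$: the operator $A$ acting on the $p$-th factor of a tensor product.

\section{Compositions of intertwining operators}\label{ch1}

\subsection{Modules and intertwining operators}

Our reference for intertwining operators is \cite{FHL93}. If $\Y$ has type $\binom{W_3}{W_1\,W_2}$, then $W_1,W_2,W_3$ are its \textbf{charge}, \textbf{source} and \textbf{target spaces}. A \textbf{chain} is a sequence of intertwining operators in which each target space is the next source space.

We use the translation property $\partial_x\Y(v,x)=\Y(L_{-1}v,x)$ and two special cases of the Jacobi identity:
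\begin{gather}
\Y(u_{-1}v,x)=Y^+(u,x)\Y(v,x)+\Y(v,x)Y^-(u,x),\label{J1}\\
u_j\Y(v,x)-\Y(v,x)u_j=\sum_{l\geq0}\binom jl x^{j-l}\Y(u_lv,x).\label{comm}
\end{gather}
We also recall that, for homogeneous $v_1,v_2$,
\begin{align}
P_s\Y(v_1,x)v_2\ \text{ is the term of order }s-\Delta_{v_1}-\Delta_{v_2}\text{ in }\Y(v_1,x)v_2.\label{order}
\end{align}

\begin{lm}\label{finite}
Every $V$-module $W$ has the following properties.\\
(a) For each $h\in\mathbb R$, the vectors of weight at most $h$ span a finite-dimensional space.\\
(b) There is a number $h_W$ such that each homogeneous vector of weight greater than $h_W$ is a finite sum of vectors $u_{-1}v$ of that same weight, with $u\in V$, $v\in W$ homogeneous and $\Delta_u\geq1$.
\end{lm}

\begin{proof}
A rational VOA has finitely many irreducible modules up to equivalence \cite{DLM98}. Since weight spaces are finite-dimensional, $W$ is a finite direct sum of irreducible modules, and we may assume it is irreducible. Its weights then lie in a set $\Delta+\mathbb N$, which gives (a). By \cite[proposition 5.2]{ABD04}, the vectors $u_{-2}v$ span a subspace of finite codimension in $W$. This subspace is graded, and $u_{-2}=(L_{-1}u)_{-1}$, which gives (b).
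\end{proof}

\subsection{Compositions as formal series}

\begin{df}
A \textbf{composition} of length $n$ is a linear map $\X$ from a tensor product of modules $U_0\otimes\cdots\otimes U_n$ (the \textbf{inputs}) to formal series in $x_1,\dots,x_n$ with coefficients in a module $W$. It comes with linear forms $z_0,\dots,z_n$ in these variables, called \textbf{positions}. Both are defined recursively.

A composition of length $0$ is the identity map of a module, with $z_0=0$. To obtain one of length $n$, take a composition $\X^\circ$ of length $n-1$, and an intertwining operator $\Y$ whose target space is the $k$-th input of $\X^\circ$. Keep the positions $z_0,\dots,z_{n-1}$, and set
\begin{align}
\X(w_0\otimes\cdots\otimes w_n)=\X^\circ\big(w_0\otimes\cdots\otimes\Y(w_n,x_n)w_k\otimes\cdots\otimes w_{n-1}\big),\qquad z_n=z_k+x_n.\label{split}
\end{align}
We call this operation \textbf{splitting} the $k$-th input.
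\end{df}

Let $K_0=\mathbb C$. Let $K_n$ be the ring of series $f=\sum_{s\in\mathbb R}f_sx_n^s$ with $f_s\in K_{n-1}$ such that, for every $M$, only finitely many $f_s$ with $s\leq M$ are nonzero. By \eqref{order}, lemma \ref{finite}(a) and induction, every matrix coefficient $\langle\X(w),w'\rangle$, where $w'\in W'$, belongs to $K_n$.

The positions are distinct, and each is a sum of distinct variables. So for $p\neq q$ we can write
\begin{align}
z_p-z_q=\pm x_j(1-g_{pq}),\qquad g_{pq}=\sum_{i>j}\epsilon_i\frac{x_i}{x_j},\quad\epsilon_i\in\{0,\pm1\},\label{diff}
\end{align}
where the \textbf{leading variable} $x_j$ is the first one that occurs. This element has the inverse $\pm x_j^{-1}\sum_{l\geq0}g_{pq}^l$ in $K_n$.

Given $r=(r_1,\dots,r_n)$ with all $r_i>0$, and $f=\sum_ec_ex_1^{e_1}\cdots x_n^{e_n}\in K_n$, put
$$\|f\|=\sum_e|c_e|\,r_1^{e_1}\cdots r_n^{e_n}\in[0,\infty].$$
This norm is subadditive and submultiplicative.

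\begin{df}
We call $r$ \textbf{admissible} for $\X$ if $\|g_{pq}\|<1$ for all $p\neq q$. Equivalently, in each difference $z_p-z_q$, the value $r_j$ of the leading variable exceeds the sum of the values $r_i$ of the other variables that occur.
\end{df}

Admissibility is an open condition, and it implies $\|(z_p-z_q)^{-1}\|<\infty$. If $r$ is admissible for $\X$, then $(r_1,\dots,r_{n-1})$ is admissible for $\X^\circ$.

\begin{lm}[Ward identity]\label{ward}
For any composition $\X$, any $u\in V$ and $w\in U_0\otimes\cdots\otimes U_n$, and any $p$,
\begin{align}
\X\big(u_{-1}^{(p)}w\big)=Y^+(u,z_p)\X(w)+\sum_{q\neq p}\X\big(Y^-(u,z_p-z_q)^{(q)}w\big).\label{W}
\end{align}
\end{lm}

Both sides are to be paired with a vector $w'\in W'$. The sums defining $Y^\pm$ then become finite, and \eqref{W} is an identity in $K_n$. For products this formula is in \cite[section 1]{Hua05}. The general case is a short induction, given in chapter \ref{app}.

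\section{Convergence and fusion of intertwining operators}\label{ch2}

\subsection{Statement of the results}

Let $\Y^1,\dots,\Y^m$ be a chain of intertwining operators. For each $a=1,\dots,m$, let $n_a\geq1$, and let $\Y^a_2,\dots,\Y^a_{n_a}$ be a chain ending in the charge space of $\Y^a$. This chain is empty if $n_a=1$. For vectors $w^a_b$ in the appropriate modules and nonzero complex numbers $z^a_b$, put
$$\mathcal G^a=\Y^a\big(\Y^a_{n_a}(w^a_{n_a},z^a_{n_a}-z^a_1)\cdots\Y^a_2(w^a_2,z^a_2-z^a_1)w^a_1,\,z^a_1\big).$$
Choose $w_0$ in the source space of $\Y^1$, and $w'$ in the contragredient of the target space of $\Y^m$. The expression
\begin{align}
\langle\mathcal G^m\cdots\mathcal G^1w_0,w'\rangle\label{mixed}
\end{align}
denotes the multiple series obtained by applying $1=\sum_sP_s$ to the output of each intertwining operator. Arguments of the complex variables may be chosen arbitrarily, and are then varied continuously.

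Write $\rho_a=|z^a_{n_a}-z^a_1|$, and consider the following conditions.
\begin{itemize}
\item[(1)] $0<|z^a_2-z^a_1|<\cdots<|z^a_{n_a}-z^a_1|<|z^a_1|$ for every $a$.
\item[(2)] $|z^a_1|+\rho_a<|z^{a+1}_1|-\rho_{a+1}$ for every $a<m$.
\item[(3)] $|z^a_b|<|z^{a'}_{b'}|$ whenever $(a,b)$ precedes $(a',b')$ in the lexicographic order.
\end{itemize}

\begin{thm}[\cite{Gui19}, theorem 2.6]\label{main}
(A) Under conditions (1) and (2), the series \eqref{mixed} converges absolutely and locally uniformly.\\
(B) Near any point satisfying (1), (2) and (3), there is a chain of intertwining operators $\widetilde\Y^a_b$, ordered lexicographically and independent of the vectors, such that \eqref{mixed} equals
\begin{align}
\big\langle\widetilde\Y^m_{n_m}(w^m_{n_m},z^m_{n_m})\cdots\widetilde\Y^m_1(w^m_1,z^m_1)\cdots\widetilde\Y^1_{n_1}(w^1_{n_1},z^1_{n_1})\cdots\widetilde\Y^1_1(w^1_1,z^1_1)w_0,w'\big\rangle.\label{product}
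\end{align}
\end{thm}

Part (A) is a special case of the next theorem.

\begin{thm}\label{estimate}
If $r$ is admissible for a composition $\X$, then $\|\langle\X(w),w'\rangle\|<\infty$ for all $w$ and $w'$.
\end{thm}

\subsection{The estimate}

\begin{proof}[Proof of theorem \ref{estimate}]
We use induction on the length $n$, the case $n=0$ being trivial. Write $\X$ as in \eqref{split}, and let $x=x_n$. For $f\in K_n$, let $\|f\|_M$ be the norm of the part of $f$ of order at most $M$ in $x$. Comparing terms gives
\begin{align}
\|gf\|_M&\leq\|g\|\,\|f\|_M&&\text{if $g$ contains no negative power of $x$},\label{mult}\\
\|f\|_M&\leq\|f\|_{M_0}+M_0^{-1}\|x\partial_xf\|_M&&\text{if }M_0>0.\label{tail}
\end{align}
For homogeneous $w\in U_0\otimes\cdots\otimes U_n$ and $w'\in W'$, put
$$\psi(w,w')=x^{\Delta_w}\langle\X(w),w'\rangle.$$
The coefficient of each power of $x$ in $\psi(w,w')$ is a matrix coefficient of $\X^\circ$. Hence $\|\psi(w,w')\|_M<\infty$ for every $M$, by induction.

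Fix $h\in\mathbb R$ and $d\geq h_{U_0}+\cdots+h_{U_n}$, and fix homogeneous bases of $U_0\otimes\cdots\otimes U_n$ and $W'$. By lemma \ref{finite}(a), the set $E$ of pairs $(w,w')$ of basis vectors with $\Delta_w\leq d$ and $\Delta_{w'}\leq h$ is finite. Let
$$N_M=\max_{(w,w')\in E}\|\psi(w,w')\|_M<\infty.$$
Since $d$ and $h$ can be arbitrarily large, it suffices to show that $N_M$ is bounded as $M\to\infty$.

\medskip
Step 1. We claim that, for homogeneous $w,w'$ with $\Delta_w\leq d+1$ and $\Delta_{w'}\leq h$, there is a constant $c(w,w')$ independent of $M$ such that
\begin{align}
\|\psi(w,w')\|_M\leq c(w,w')N_M.\label{reduce}
\end{align}
If $\Delta_w\leq d$, this follows by expanding $w$ and $w'$ in the bases. If $\Delta_w>d$, then by lemma \ref{finite}(b) and linearity we may assume that $w=u_{-1}^{(p)}v$, with $u,v$ homogeneous and $\Delta_u\geq1$. Multiplying \eqref{W} by $x^{\Delta_w}$ gives
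\begin{align*}
\psi(w,w')=\sum_{l\geq0}x^{\Delta_u}z_p^l\,\psi\big(v,u_{-l-1}^\tr w'\big)+\sum_{q\neq p}\sum_{l\geq0}\Big(\frac x{z_p-z_q}\Big)^{l+1}\psi\big(u_l^{(q)}v,w'\big),
\end{align*}
where the sums are finite.

The vectors $v$ and $u_l^{(q)}v$ have weights $\Delta_w-\Delta_u$ and $\Delta_w-l-1$, both at most $d$. The vector $u_{-l-1}^\tr w'$ has weight less than $\Delta_{w'}$. So \eqref{reduce} is already known for each $\psi$ on the right.

The coefficients in front of these terms have finite norm, by admissibility. They contain no negative power of $x$: in \eqref{diff}, either $j<n$, or $z_p-z_q=\pm x$. The claim now follows from \eqref{mult}.

\medskip
Step 2. The translation property gives
$$x\partial_x\psi(w,w')=\Delta_w\psi(w,w')+\psi\big(L_{-1}^{(n)}w,w'\big).$$
Since $L_{-1}$ raises weights by $1$ and $E$ is finite, step 1 yields a constant $C>0$ such that
$$\|x\partial_x\psi(w,w')\|_M\leq CN_M\qquad\text{for all $(w,w')\in E$ and all $M$}.$$
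Apply \eqref{tail} with $M_0=2C$ and take the maximum over $E$. This gives $N_M\leq N_{2C}+\frac12N_M$. As $N_M$ is finite, we conclude that $N_M\leq2N_{2C}$ for every $M$.
\end{proof}

\begin{proof}[Proof of theorem \ref{main}(A)]
Replace $z^a_1$ by a formal variable $x^a_1$, and $z^a_b-z^a_1$ by $x^a_b$ for $b\geq2$. Then \eqref{mixed} is a matrix coefficient of a composition. Indeed, first split the input at position $0$ by $\Y^m,\dots,\Y^1$ in turn. Then, for each $a$, split the input at position $x^a_1$ by $\Y^a_{n_a},\dots,\Y^a_2$ in turn. The resulting positions are $0$ and the $z^a_b$.

Let $r$ consist of the numbers $|z^a_1|$ and $|z^a_b-z^a_1|$. We check that it is admissible.
\begin{itemize}
\item Two positions with the same index $a$ differ, up to sign, by $x^a_b$ or by $x^a_b-x^a_{b'}$ with $b>b'\geq2$. The leading variable is $x^a_b$, and (1) applies.
\item The differences $z^a_b-0$ and $z^a_b-z^{a'}_{b'}$, with $a'<a$, have leading variable $x^a_1$. The other variables contribute at most $\rho_a$ and $\rho_a+|z^{a'}_1|+\rho_{a'}$ respectively. These numbers are less than $|z^a_1|$ by (1) and (2).
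\end{itemize}

We may assume that all vectors are homogeneous. By \eqref{order}, each choice of intermediate weights in \eqref{mixed} selects one monomial of the formal series, and different choices select different monomials. The exponents are real, so the sum of the absolute values of the terms of \eqref{mixed} is the norm of the formal series. It is finite by theorem \ref{estimate}.

Finally, take a small closed box of admissible points with $r$ in its interior. The absolute value of each monomial attains its maximum over the box at a corner. Applying theorem \ref{estimate} at the finitely many corners gives a summable majorant on the whole box.
\end{proof}

\begin{rem}
Theorem \ref{estimate} uses no property of the modules beyond (a) and (b) of lemma \ref{finite}. It also contains the other mixed convergence result, \cite[corollary 2.7]{Gui19}. In the notation used there, split successively with the variables $\zeta_1$ and $z_1-\zeta_1$, and then with $z_b-z_1$ and $\zeta_b-\zeta_1$ in decreasing order of $b$. The hypotheses of that corollary then express admissibility.
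\end{rem}

\subsection{Fusion relations}

We need the associativity of two intertwining operators only at positive real points.

\begin{thm}[Huang; \cite{Hua95}, theorem 14.8, and \cite{Hua05}, section 3]\label{assoc}
Let $\Y_\gamma,\Y_\sigma$ be intertwining operators such that the target space of $\Y_\sigma$ is the charge space of $\Y_\gamma$. Then there is a chain $\Y_\beta,\Y_\alpha$ such that
$$\big\langle\Y_\gamma\big(\Y_\sigma(v_2,\zeta-z)v_1,z\big)v_0,v'\big\rangle=\big\langle\Y_\alpha(v_2,\zeta)\Y_\beta(v_1,z)v_0,v'\big\rangle$$
for all vectors $v_0,v_1,v_2,v'$ and all real $z,\zeta$ with $0<\zeta-z<z$. Here the arguments of $z,\zeta,\zeta-z$ are zero.
\end{thm}

\begin{proof}[Proof of theorem \ref{main}(B)]
Let $D$ be the open set defined by (1), (2) and (3). Let $D_+$ be the set of its points at which all $z^a_b$ are positive. By part (A), both \eqref{mixed} and any expression \eqref{product} are holomorphic near each point of $D$.

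\medskip
Step 1. We find a chain for which \eqref{mixed} equals \eqref{product} throughout $D_+$, with all arguments zero. We use induction on $\sum_a(n_a-1)$. If this number is zero, there is nothing to prove.

Otherwise, choose $a$ with $n=n_a\geq2$. On $D_+$ we have $0<z^a_n-z^a_1<z^a_1$. Theorem \ref{assoc} provides operators $\Y_\alpha,\Y_\beta$ for the replacement of
$$\Y^a\big(\Y^a_n(w^a_n,z^a_n-z^a_1)\,(\cdot)\,,z^a_1\big)\qquad\text{by}\qquad\Y_\alpha(w^a_n,z^a_n)\,\Y_\beta(\,\cdot\,,z^a_1).$$
The new expression again has the form \eqref{mixed}, with the $a$-th group of points divided into $(z^a_1,\dots,z^a_{n-1})$ and the single point $z^a_n$. Conditions (1) and (3) are inherited. Condition (2) between the two new groups reads $z^a_{n-1}<z^a_n$, which is true, and its other instances follow from the old ones. So both expressions converge absolutely by part (A).

In each of them, sum first over the weight between the two displayed operators, keeping the other weights fixed. These inner sums agree by theorem \ref{assoc}. Hence the two expressions are equal, and the induction hypothesis applies to the new one.

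Since $D_+$ is open in the space of real configurations, the identity extends to a complex neighborhood of each of its points.

\medskip
Step 2. Every point of $D$ is joined to $D_+$ by a path in $D$. First rotate each group $(z^a_1,\dots,z^a_{n_a})$ about the origin until $z^a_1>0$. This changes none of the quantities in (1)--(3).

Next, for all $b\geq2$ simultaneously, move $z^a_b$ to the positive axis along its circle about the origin. Choose the speed so that $|z^a_b-z^a_1|$ goes linearly from its initial value to its minimum $|z^a_b|-z^a_1$. The initial and final values are both positive and strictly increasing in $b$, so the same holds at all times. These distances never increase, and all $|z^a_b|$ stay fixed. Thus (1)--(3) hold along the path.

\medskip
Step 3. Continue the chosen arguments along this path. At its end they lie in $2\pi\mathbb Z$. If $\Y$ is an intertwining operator and $j\in\mathbb Z$, then $\Y(\cdot,e^{2\pi ij}x)$ is an intertwining operator of the same type. We may therefore absorb these arguments into the operators on either side.

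Step 1 then gives the equality of \eqref{mixed} with a product \eqref{product} near the end of the path. By the identity theorem, the equality holds along the whole path, and in particular near the given point.
\end{proof}

\appendix

\section{Appendix for chapter \ref{ch1}}\label{app}

\begin{proof}[Proof of lemma \ref{ward}]
We first take $j=-1$ in \eqref{comm}. We also multiply \eqref{comm} by $y^{-j-1}$ and sum over $j\geq0$. The results are
\begin{gather}
\Y(v,x)u_{-1}=u_{-1}\Y(v,x)+\Y\big(Y^-(u,-x)v,x\big),\label{J2}\\
Y^-(u,y)\Y(v,x)=\Y(v,x)Y^-(u,y)+\Y\big(Y^-(u,y-x)v,x\big),\label{J3}
\end{gather}
where $(y-x)^{-l-1}$ is expanded in nonnegative powers of $x$. When \eqref{J3} is applied to a vector, the coefficient of each power of $x$ is a Laurent polynomial in $y$. So any invertible element of $K_{n-1}$ may be substituted for $y$.

We use induction on $n$. For $n=0$, the lemma says that $u_{-1}=Y^+(u,0)$. Now let $\X$ be as in \eqref{split}, put $x=x_n$, and assume \eqref{W} for $\X^\circ$. Replace $u$ in that identity by $L_{-1}^ju/j!$, multiply by $x^j$, and sum over $j\geq0$. Since $Y^\pm(L_{-1}u,t)=\partial_tY^\pm(u,t)$, Taylor's formula gives
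\begin{align}
\X^\circ\big(Y^+(u,x)^{(k)}\widetilde w\big)=Y^+(u,z_k+x)\X^\circ(\widetilde w)+\sum_{q<n,\ q\neq k}\X^\circ\big(Y^-(u,z_k+x-z_q)^{(q)}\widetilde w\big).\label{Wx}
\end{align}
In \eqref{J3} and \eqref{Wx}, the expansions in nonnegative powers of $x$ agree with the inverses in $K_n$, because inverses are unique.

We apply \eqref{Wx}, and \eqref{W} for $\X^\circ$, to
$$\widetilde w=w_0\otimes\cdots\otimes\Y(w_n,x)w_k\otimes\cdots\otimes w_{n-1},$$
for which $\X^\circ(\widetilde w)=\X(w)$. This can be done term by term, since $\widetilde w$ has only finitely many terms below any given order in $x$. Recall that $z_n=z_k+x$. There are three cases.
\begin{itemize}
\item $p=n$. By \eqref{J1}, the left side of \eqref{W} is
$$\X^\circ\big(Y^+(u,x)^{(k)}\widetilde w\big)+\X\big(Y^-(u,z_n-z_k)^{(k)}w\big).$$
Apply \eqref{Wx} to the first term.
\item $p=k$. By \eqref{J2}, the left side of \eqref{W} is
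$$\X^\circ\big(u_{-1}^{(k)}\widetilde w\big)+\X\big(Y^-(u,z_k-z_n)^{(n)}w\big).$$
Apply \eqref{W} for $\X^\circ$ to the first term.
\item $p\neq k,n$. Apply \eqref{W} for $\X^\circ$. By \eqref{J3} with $y=z_p-z_k$, its term with $q=k$ equals
$$\X\big(Y^-(u,z_p-z_k)^{(k)}w\big)+\X\big(Y^-(u,z_p-z_n)^{(n)}w\big).$$
\end{itemize}
In each case we obtain \eqref{W} for $\X$.
\end{proof}

\end{document}
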